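\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\kat}[1]{\mathbf{#1}}
\newcommand{\Fin}{\kat{Fin}}
\newcommand{\Set}{\kat{Set}}
\newcommand{\QF}{\kat{QF}}
\newcommand{\Culf}{\kat{Culf}^{\mathrm{fin}}}
\newcommand{\Cons}{\kat{Cons}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\awn}{^{\mathrm{awn}}}
\newcommand{\et}{\text{\textup{\'et}}}
\newcommand{\qfh}{\mathrm{qfh}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sh}[1]{\underline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

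\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheoremstyle{titled}{8pt}{8pt}{}{}{\bfseries}{.}{5pt}
  {\thmnumber{#2}\thmnote{.\ #3}}
\theoremstyle{titled}
\newtheorem{para}[lemma]{}

\begin{document}

\title{Galois theory of quasi-finite morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F20, 14F35, 14A20, 18F10}

\begin{abstract}
Let $X$ be a quasi-compact quasi-separated scheme with profinite Galois
category $\Gal(X)$. We prove that finitely presented quasi-finite algebraic
spaces over $X$, taken up to universal homeomorphism, are equivalent to
continuous finite culf functors (discrete Conduch\'e fibrations) over
$\Gal(X)$. (The left fibrations give the \'etale spaces, which is the exodromy
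theorem of Barwick, Glasman and Haine for sheaves of sets; the right
fibrations give the finite schemes.) The proof goes through an exodromy
theorem for Voevodsky's qfh topology: constructible qfh sheaves are the
continuous presheaves of finite sets on the twisted arrow category of
$\Gal(X)$. We deduce that the \'etale topos determines the small qfh topos,
and that a constructible qfh sheaf comes from an algebraic space exactly when
its stalks satisfy excision.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Background}

\begin{para}[Exodromy]
Grothendieck's Galois theory~\cite{SGA1} describes the finite \'etale covers
of a scheme $X$ as the continuous actions of its fundamental groupoid on finite
sets. Barwick, Glasman and Haine~\cite{BGH} refined the fundamental groupoid
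to the \emph{Galois category} $\Gal(X)$, whose objects are geometric points
and whose arrows $x\to y$ are the \'etale specializations of $y$ to $x$. For
$X$ quasi-compact and quasi-separated, this category is the limit of a
cofiltered diagram of finite categories $C_i$, and their \emph{exodromy
theorem} identifies the constructible \'etale sheaves of sets with its
continuous representations:
\begin{equation}\label{eq:exodromy}
  \Cons(X_\et)\simeq\colim_i\Fun(C_i,\Fin).
\end{equation}
Geometrically, this classifies all \'etale algebraic spaces of finite
presentation over $X$, whether finite or not.
\end{para}

\begin{para}[The realization problem]\label{problem}
A morphism $Y\to X$ gives a functor $\Gal(Y)\to\Gal(X)$.
Barwick~\cite{Barwick} proposed to build a dictionary between the geometry of
the morphism and the categorical properties of the functor, and supplied its
first entries (see also \cite[Chapter~14]{BGH}). Universal homeomorphisms
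give equivalences, \'etale morphisms give left fibrations, finite morphisms
give right fibrations, and a morphism of finite type is quasi-finite exactly
when the functor has finite fibers.

These entries start from a morphism that is already given. A Galois theory has
to go the other way too: it should say which functors come from geometry, and
recover from them the spaces and the maps between the spaces. For \'etale
morphisms this is \eqref{eq:exodromy}. The problem addressed here is to do the
same in the presence of ramification and without flatness, for the largest
class of finitely presented morphisms with finite sets as geometric fibers:
\emph{which functors to $\Gal(X)$ come from quasi-finite morphisms, and do
they determine these morphisms up to universal homeomorphism?} As far as we
know, the answer has only been available in the \'etale case.
\end{para}

\begin{para}[Culf functors]
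A functor is \emph{culf}, or a discrete Conduch\'e fibration, if
factorizations of arrows lift uniquely along it. Left fibrations and right
fibrations are both culf. Along an arrow of the base, a left fibration
transports points forward and a right fibration transports them backward,
whereas a culf functor only relates the two fibers by a span.

Culf functors over $C$ can be described by presheaves on the twisted arrow
category $\Tw(C)$ \cite{Johnstone,BungeNiefield}, but not every presheaf
occurs. By a theorem of Kock and Spivak~\cite{KockSpivak}, extended to all
simplicial spaces by Hackney and Kock~\cite{HackneyKock}, arbitrary presheaves
on $\Tw(C)$ correspond to culf maps into the nerve of $C$ whose domain is a
decomposition space rather than a category.
\end{para}

\begin{para}[The qfh topology]
Voevodsky's qfh topology~\cite{Voevodsky} is generated by the \'etale covers
and the finite surjections. Its small site consists of the finitely presented
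quasi-finite $X$-schemes. The topology is not subcanonical, and the loss is
exactly that universal homeomorphisms become invertible
\cite{Voevodsky,Rydh}. Its local rings are the absolutely integrally closed
local domains \cite{GabberKelly}. We call such a ring, equipped with a
morphism from its spectrum to $X$, a \emph{test ring}.
\end{para}

\subsection*{Contributions of this paper}

Let $X$ be any quasi-compact quasi-separated scheme. Write $\QF(X)$ for the
category of finitely presented quasi-finite algebraic spaces over $X$ up to
(integral) universal homeomorphism; see \ref{awn} for the precise definition.
Write $\Culf(C)$ for the category of finite categories equipped with a culf
functor to $C$. We solve the problem of \ref{problem} as follows.

\begin{maintheorem}[Theorem~\ref{thm:main} and
Proposition~\ref{prop:dictionary}]\label{A}
There is an equivalence of categories
\[
  \QF(X)\simeq\colim_i\Culf(C_i).
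\]
If $Y$ corresponds to $D\to C_i$, then $\Gal(Y)\cong\Gal(X)\times_{C_i}D$ over
$\Gal(X)$. The \'etale spaces correspond to the left fibrations, and the
finite schemes to the right fibrations.
\end{maintheorem}

In short, a quasi-finite morphism is a continuous representation of $\Gal(X)$
by spans of finite sets. No noetherian, normality, tameness or separation
hypothesis is needed. Algebraic spaces cannot be replaced by schemes, already
over a discrete valuation ring (\ref{trait}).

Most of the work goes into a description of the topos in which these spaces
live. By a constructible qfh sheaf we mean a coherent object of the small qfh
topos $X_\qfh$.

\begin{maintheorem}[Theorem~\ref{thm:qfh}]\label{B}
There is an equivalence of categories
\[
  \Cons(X_\qfh)\simeq\colim_i\Fun(\Tw(C_i)\op,\Fin).
\]
\end{maintheorem}

Thus passing from the \'etale to the qfh topology amounts to forming the
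twisted arrow category of the Galois category. In particular the abstract
topos $X_\et$ determines both $X_\qfh$ and $\QF(X)$
(Corollary~\ref{cor:invariance}). The link between Theorems~\ref{A}
and~\ref{B} is a representability criterion.

\begin{maintheorem}[Theorem~\ref{thm:rep}]\label{C}
A constructible qfh sheaf $F$ is the sheaf associated with a finitely
presented quasi-finite algebraic space if and only if the map of stalks
\[
  F(A)\longrightarrow F(A/\pp)\times_{F(\kappa(\pp))}F(A_\pp)
\]
is bijective for every test ring $A$ and every prime ideal $\pp$ of $A$.
\end{maintheorem}

The constructible sheaves are the quotients of quasi-finite schemes by
quasi-compact equivalence relations in $X_\qfh$, with no flatness imposed, so
Theorem~\ref{C} decides when such a quotient is algebraic. All of them are
algebraic precisely when $\dim X\leq1$ (Corollary~\ref{cor:dim}).

The proofs rest on one observation. A test ring $A$ determines an arrow
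$\lambda(A)$ of $\Gal(X)$, from its closed point to its generic point, and
the $A$-points of a quasi-finite space $Y$ are the arrows of $\Gal(Y)$ over
$\lambda(A)$ (Proposition~\ref{prop:lifts}). This identifies the points of
$X_\qfh$ with the twisted arrows of $\Gal(X)$
(Proposition~\ref{prop:points}). To pass from points to sheaves, we realize
right fibrations by finite schemes (Proposition~\ref{prop:stone}). We then
realize each representable presheaf on $\Tw(C_i)$ as an open and closed part
of the product of an \'etale space with a finite scheme (\ref{intervals}).
Conceptual completeness now gives Theorem~\ref{B}. Finally, a culf functor
induces right fibrations on all coslices. The corresponding finite schemes are
the charts from which we glue the algebraic space in Theorem~\ref{C}.

\subsection*{Motivation and related work}

\begin{para}[Other exodromy theorems]
The equivalence \eqref{eq:exodromy} has been reproved and extended in several
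directions, notably to pro-\'etale sheaves \cite{Wolf,vDdB1,vDdB2,MairYe} and
to the gros \'etale topos \cite{NeugebauerZhu}. That integral morphisms give
right fibrations has been strengthened to a statement about condensed
categories in \cite[\S6.1]{HHLMMW}. Our use of conceptual completeness to
compare a topos with a profinite category follows \cite{BGH}.

In a different direction, Carlson, Haine and Wolf~\cite{CHW} reconstruct
morphisms between given varieties over infinite finitely generated fields from
their \'etale topoi. Theorem~\ref{A} concerns only quasi-finite morphisms, but
it holds over every base and also produces the source.
\end{para}

\begin{para}[Branched coverings]
In topology, the relation between branched coverings and cosheaves goes back
to Fox's complete spreads~\cite{Fox}; see Bunge--Funk~\cite{BungeFunk} for
topoi and Woolf~\cite{Woolf} for stratified spaces. The part of
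Theorem~\ref{A} about finite morphisms is an algebraic counterpart of this
relation, and it is the most elementary part. A general quasi-finite morphism
is neither a sheaf nor a cosheaf, since points of the fibers can both collide
and disappear under specialization.
\end{para}

\begin{para}[Excision and the Segal condition]
Restricted to valuation rings, the condition in Theorem~\ref{C} is the
excision condition used by Bhatt and Mathew~\cite{BhattMathew} to recognize
arc-sheaves among finitary v-sheaves. Here it appears as a Segal condition.
Indeed, by Theorem~\ref{B} and \cite{KockSpivak,HackneyKock}, every
constructible qfh sheaf has a Galois \emph{decomposition space}, which is culf
over $\Gal(X)$. Theorem~\ref{C} says that the sheaf is algebraic exactly when
this decomposition space is a category.
\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Culf functors and twisted arrows}
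%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}[Conventions and setting]
All schemes and algebraic spaces are quasi-compact and quasi-separated, and
$X$ is a fixed scheme. A \emph{quasi-finite space} is an algebraic space which
is quasi-finite and of finite presentation over $X$. It need not be separated.
A \emph{universal homeomorphism} is an integral morphism which is surjective
and radicial. (For schemes this is the usual notion. For algebraic spaces it
excludes the non-separated ones.) A geometric point is a morphism from the
spectrum of an algebraically closed field.

Categories are ordinary categories. Diagrams, limits and colimits of
categories are understood up to coherent natural isomorphism. \emph{Left} and
\emph{right fibration} mean discrete opfibration and discrete fibration. A
category is \emph{layered} if all its endomorphisms are invertible.
\end{para}

\begin{para}[Twisted arrows]\label{tw}
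The objects of $\Tw(C)$ are the arrows of $C$. A morphism from
$\alpha\colon x\to y$ to $f\colon a\to b$ is a pair
$(u\colon a\to x,\ v\colon y\to b)$ with $f=v\alpha u$. The construction
preserves limits, finiteness and layeredness.

For a presheaf $M$ on $\Tw(C)$ we abbreviate $M(\id_x)$ to $M(x)$. Each arrow
$\alpha\colon x\to y$ gives a span
\[
  M(x)\longleftarrow M(\alpha)\longrightarrow M(y),
\]
whose legs we call the \emph{source map} and the \emph{target map}. We say
that $M$ is \emph{Segal} if
\begin{equation}\label{eq:segal}
  M(\beta\alpha)\longrightarrow M(\alpha)\times_{M(y)}M(\beta)
\end{equation}
is bijective for all $\alpha\colon x\to y$ and $\beta\colon y\to z$.
\end{para}

\begin{para}[Culf functors]\label{culf}
A functor $p\colon D\to C$ is \emph{culf} if, for every arrow $g$ of $D$, each
factorization of $p(g)$ into two arrows lifts to exactly one factorization of
$g$. Equivalently, $D_{d/}\to C_{pd/}$ is a right fibration for every object
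$d$ (cf.~\cite[\S1]{HackneyKock}). Left and right fibrations are culf, and
culf functors compose.

For $p$ culf, let $L_D(\alpha)$ be the set of arrows of $D$ over $\alpha$. This
is a presheaf on $\Tw(C)$: an arrow over $v\alpha u$ restricts to the middle
factor of its lifted factorization.
\end{para}

The following is the part of the equivalence of
\cite{KockSpivak} and \cite[Theorem~7.1]{HackneyKock} which concerns
categories; see also \cite{Johnstone,BungeNiefield}.

\begin{prop}\label{prop:segal}
The functor $D\mapsto L_D$ is an equivalence from the category of culf
functors over $C$ to the category of Segal presheaves on $\Tw(C)$.
\end{prop}

\begin{proof}
The Segal condition for $L_D$ is the definition of culf. Conversely, given a
Segal presheaf $M$, take $M(x)$ as the set of objects over $x$ and $M(\alpha)$
as the set of arrows over $\alpha$. The identity of $d\in M(x)$ is $d$ itself,
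and composition is the inverse of \eqref{eq:segal}. Both ways of composing
three arrows invert the map
$M(\gamma\beta\alpha)\to M(\alpha)\times_{M(y)}M(\beta)\times_{M(z)}M(\gamma)$,
so they agree. The two constructions are mutually inverse.
\end{proof}

\begin{para}[Three examples]\label{examples}
The left fibration of $E\colon C\to\Set$ gives the presheaf
$E^s(x\to y)=E(x)$. The right fibration of $N\colon C\op\to\Set$ gives the
presheaf $N^t(x\to y)=N(y)$. A presheaf with bijective source maps is
automatically Segal and defines a left fibration, so it has the form $E^s$.
Dually, a presheaf with bijective target maps has the form $N^t$.

The \emph{interval} of an arrow $f\colon a\to b$ is its category of
factorizations $I(f)=(C_{a/})_{/f}$. It is culf over $C$, and $L_{I(f)}$ is the
presheaf represented by $f$.
\end{para}

\begin{para}[Left and right cartesian maps]\label{cartesian}
A map $M'\to M$ of presheaves on $\Tw(C)$ is \emph{left cartesian} if
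$M'(\alpha)\to M(\alpha)\times_{M(x)}M'(x)$ is bijective for all
$\alpha\colon x\to y$. It is \emph{right cartesian} if the same holds with $y$
in place of $x$. Both classes are stable under composition, base change, and
sums of domains. A left (resp.~right) fibration $D'\to D$ between categories
culf over $C$ induces a left (resp.~right) cartesian map $L_{D'}\to L_D$.
\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Galois categories and test rings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}[Galois categories]\label{gal}
For a geometric point $x$ of an algebraic space $Y$, let $Y_{(x)}$ be the
strict localization. The category $\Gal(Y)$ has the geometric points as
objects. An arrow $x\to y$ is a $Y$-morphism $Y_{(y)}\to Y_{(x)}$, or
equivalently a lift of $y$ to $Y_{(x)}$. This category is essentially small
and functorial in $Y$, and
\begin{equation}\label{eq:coslice}
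  \Gal(Y)_{x/}\cong\Gal(Y_{(x)}).
\end{equation}
For the scheme $X$, taking stalks identifies $\Gal(X)$ with the category of
fiber functors of $X_\et$, and an arrow is invertible if its two ends lie over
the same point of $X$ \cite[VIII, \S7]{SGA4}. The profinite structure is not
needed until Section~\ref{sec:exodromy}.
\end{para}

The next lemma is due to Barwick~\cite{Barwick}; see also
\cite[Proposition~14.1.6]{BGH}. We recall a proof in the form we need.

\begin{lemma}\label{lem:integral}
Let $f\colon Y\to T$ be an integral morphism of schemes. Then $\Gal(f)$ is a
right fibration, and the morphisms $Y_{(y)}\to T_{(fy)}$ are integral.
\end{lemma}

\begin{proof}
Let $x$ be a geometric point of $T$ and write $Y\times_TT_{(x)}=\Spec B$. The
ring $B$ is a filtered union of finite algebras over a strictly henselian
ring, and each of these is a finite product of strictly henselian rings. So
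every prime of $B$ lies in a unique maximal ideal. The maximal ideals
correspond to the lifts $y$ of $x$ to $Y$, and the spectra of their local
rings are the $Y_{(y)}$, which are integral over $T_{(x)}$.

A geometric point $y'$ of $Y$ together with an arrow $x\to fy'$ is a geometric
point of $\Spec B$. It factors through exactly one $Y_{(y)}$, and in exactly
one way. This is the unique lift of the arrow with target $y'$.
\end{proof}

\begin{para}[Test rings and their long arrows]\label{test}
A domain is \emph{absolutely integrally closed} if every monic polynomial over
it splits, that is, if it is normal with algebraically closed fraction field.
A \emph{test ring} is an absolutely integrally closed local domain $A$ with a
morphism $\Spec A\to X$. We write $Y(A)=\Hom_X(\Spec A,Y)$.

Test rings are strictly henselian \cite[Proposition~2.6]{Schroer}, and if
$\pp$ is a prime of $A$ then $A/\pp$, $A_\pp$ and $\kappa(\pp)$ are again test
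rings. Hence $\Gal(\Spec A)$ is equivalent to the poset of primes of $A$ under
reverse inclusion. The closed point $\mm$ is initial and the generic point
$\eta$ is terminal. The \emph{long arrow}
\[
  \lambda(A)\in\Tw(\Gal X)
\]
is the image of the unique arrow $\mm\to\eta$. An $X$-morphism
$g\colon\Spec A\to\Spec A'$ gives a chain $\mm'\to g\mm\to g\eta\to\eta'$,
hence a morphism $\lambda(A)\to\lambda(A')$. This makes $\lambda$ a functor on
the spectra of test rings. (Its simplicial counterpart is the long-edge map
of \cite{KockSpivak} and \cite[\S5]{HackneyKock}.)
\end{para}

\begin{prop}\label{prop:lifts}
Let $f\colon Y\to X$ be a morphism from an algebraic space such that
$Y_{(y)}\to X_{(fy)}$ is integral for every geometric point $y$. Then
$\Gal(f)$ is culf, and taking long arrows in $Y$ defines a bijection
\[
  Y(A)\cong L_{\Gal Y}(\lambda(A)),
\]
natural in the test ring $A$. This applies to every quasi-finite space $Y$.
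\end{prop}

\begin{proof}
By \eqref{eq:coslice} and Lemma~\ref{lem:integral}, the functor $\Gal(f)$
induces right fibrations on coslices, so it is culf. Naturality follows from
the uniqueness of lifted factorizations.

Let $x$ be the geometric point of $X$ given by $\mm$. Since $A$ is strictly
henselian, $\Spec A$ is canonically a scheme over $X_{(x)}$. Fix a lift $y$ of
$x$ to $Y$. The elements of $Y(A)$ which restrict to $y$ are the
$X_{(x)}$-morphisms $\Spec A\to Y_{(y)}$ that preserve the base points. Base
points are preserved automatically, because $Y_{(y)}$ is local and integral
over the strictly local scheme $X_{(x)}$.

On the other hand, the arrows of $\Gal(Y)$ over $\lambda(A)$ with source $y$
are by definition the $X_{(x)}$-morphisms $\Spec\Frac A\to Y_{(y)}$. The map
in the statement is restriction from $A$ to $\Frac A$. It is bijective because
$Y_{(y)}\to X_{(x)}$ is integral and $A$ is integrally closed.

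If $Y$ is quasi-finite, then $Y_{(y)}\to X_{(fy)}$ is finite, by
\cite[18.5.11]{EGA4} applied to an affine \'etale chart of $Y$.
\end{proof}

\begin{para}[The test ring of an arrow]
An arrow $\alpha\colon x\to y$ of $\Gal(X)$ is given by a ring homomorphism
$\OO(X_{(x)})\to\Omega$, where $\Omega$ is the field of $y$. Let $A_\alpha$ be
the integral closure in $\Omega$ of its image, and put
$S_\alpha=\Spec A_\alpha$. A domain which is integral over a henselian local
ring is local, so $A_\alpha$ is a test ring.
\end{para}

\begin{prop}\label{prop:adjoint}
We have $\Gal(S_\alpha)\cong I(\alpha)$ over $\Gal(X)$, and
$\lambda(A_\alpha)\cong\alpha$. For every test ring $A$, the functor $\lambda$
induces a bijection
\[
  \Hom_X(\Spec A,S_\alpha)\cong\Hom_{\Tw(\Gal X)}(\lambda(A),\alpha).
\]
In particular, $\alpha\mapsto S_\alpha$ is a fully faithful functor from
$\Tw(\Gal X)$ to $X$-schemes.
\end{prop}

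\begin{proof}
By Lemma~\ref{lem:integral} and \eqref{eq:coslice}, the functor
$\Gal(S_\alpha)\to\Gal(X)_{x/}$ is a right fibration. The geometric point
$\Spec\Omega\to S_\alpha$ is a terminal object lying over $\alpha$. A right
fibration with a terminal object is a slice, so $\Gal(S_\alpha)\cong
I(\alpha)$. The arrow from the initial to the terminal object of $I(\alpha)$
lies over $\alpha$, which gives $\lambda(A_\alpha)\cong\alpha$.

The morphism $X_{(x)}\to X$ induces isomorphisms on strict localizations.
Together with Lemma~\ref{lem:integral}, this shows that
Proposition~\ref{prop:lifts} applies to $S_\alpha\to X$. It gives
\[
  S_\alpha(A)\cong L_{I(\alpha)}(\lambda(A))=\Hom(\lambda(A),\alpha),
\]
naturally in $A$. The identity of $S_\alpha$ goes to the isomorphism
$\lambda(A_\alpha)\cong\alpha$, so the bijection is induced by $\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
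\section{The small qfh topos and its points}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}[Constructible qfh sheaves]\label{site}
The \emph{small qfh site} is the category of quasi-finite $X$-schemes of
finite presentation. Its topology is generated by the finite jointly
surjective families of \'etale morphisms and by the finite surjections. By the
structure theorem for qfh covers \cite[\S\S3 and~8]{Rydh}, this is the
topology of \cite{Voevodsky,Rydh}. We write $X_\qfh$ for the topos of sheaves.

The site has finite limits and its topology is generated by finite families,
so $X_\qfh$ is a coherent topos. We call its coherent objects
\emph{constructible}. We use the following facts from \cite[VI]{SGA4}. The
constructible sheaves form a pretopos $\Cons(X_\qfh)$, which contains the
sheaves associated with objects of the site. It is closed in $X_\qfh$ under
finite limits, finite sums, images, and quotients by equivalence relations. By
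Deligne's theorem, the fiber functors of a coherent topos are jointly
conservative.
\end{para}

\begin{para}[Stalks]
Let $A$ be a test ring. \'Etale covers of $\Spec A$ have sections because $A$
is strictly henselian. Finite surjections onto $\Spec A$ have sections because
$A$ is normal with algebraically closed fraction field. So the left exact
functor $U\mapsto U(A)$ on the site defines a fiber functor of $X_\qfh$, which
we denote by $F\mapsto F(A)$.
\end{para}

\begin{prop}\label{prop:points}
Sending $\alpha$ to the functor $F\mapsto F(A_\alpha)$ is an equivalence from
$\Tw(\Gal X)\op$ to the category of fiber functors of $X_\qfh$. For every test
ring $A$, the canonical map $F(A_{\lambda(A)})\to F(A)$ is bijective.
\end{prop}

\begin{proof}
The morphism $\Spec A\to S_{\lambda(A)}$ provided by
Proposition~\ref{prop:adjoint} is inverted by $\lambda$. So the last assertion
holds for objects of the site by Proposition~\ref{prop:lifts}, and then for
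all sheaves by passage to colimits.

For essential surjectivity it now suffices to show that every fiber functor
comes from a test ring. The argument is that of \cite{GabberKelly}. The
restriction of a fiber functor to the site is left exact, hence corepresented
by a pro-object $(U_j)$. Since it respects Zariski covers, we may take the
$U_j$ affine. By finite presentation the restriction is then $U\mapsto U(A)$,
where $A=\colim\OO(U_j)$. We test this functor on covers of the $U_j$.
\begin{itemize}
\item The empty cover of the empty scheme and the covers $\{D(a),D(1-a)\}$
  show that $A$ is local.
\item The covers $V(a)\sqcup V(b)\to U_j$, for $ab=0$, show that $A$ is a
  domain.
\item The covers $\Spec\OO(U_j)[T]/(q)\to U_j$, for $q$ monic of positive
  degree, show that every such polynomial over $A$ has a root.
\end{itemize}
Thus $A$ is a test ring.

For full faithfulness, note that $A_\alpha$ is a filtered colimit of finite,
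finitely presented $\OO(X_{(x)})$-algebras. Each of these is a filtered colimit
of finite, finitely presented algebras over affine \'etale neighborhoods of
$x$. Hence $S_\alpha$ is a cofiltered limit of affine objects $U_j$ of the
site, and $(U_j)$ corepresents the fiber functor of $\alpha$. The natural
transformations from this functor to that of $\beta$ therefore form the set
$\lim_jU_j(A_\beta)=\Hom_X(S_\beta,S_\alpha)$. By
Proposition~\ref{prop:adjoint} this is $\Hom(\beta,\alpha)$.
\end{proof}

\begin{para}[The presheaf of stalks]\label{stalks}
For a qfh sheaf $F$ we put $F(\alpha)=F(A_\alpha)$. This is a presheaf on
$\Tw(\Gal X)$, and through it we apply the terminology of \ref{tw} and
\ref{cartesian} to qfh sheaves and their morphisms.

Call a presheaf $G$ on all $X$-schemes \emph{finitary} if it takes cofiltered
limits with affine transition maps to colimits. Let $\sh G$ be the
sheafification of its restriction to the site. The last paragraph of the
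preceding proof shows that
\begin{equation}\label{eq:finitary}
  \sh G(\alpha)=G(S_\alpha).
\end{equation}

If $U$ is an object of the site, then $U_\qfh$ is the slice of $X_\qfh$ over
$\sh U$. A test ring over $U$ is a test ring $A$ over $X$ with an element of
$U(A)$, and the corresponding stalk of $F\to\sh U$ is the fiber of
$F(A)\to U(A)$ over that element.
\end{para}

\begin{para}[Spaces up to universal homeomorphism]\label{awn}
Every algebraic space $Y$ has an \emph{absolute weak normalization}
$Y\awn\to Y$ \cite[Appendix~B]{Rydh}. It is a universal homeomorphism, and in
characteristic $p$ it is the perfection. The functor $Y\mapsto Y\awn$ is right
adjoint to the inclusion of the absolutely weakly normal spaces, and it
inverts universal homeomorphisms. A space which is \'etale over an absolutely
weakly normal space is absolutely weakly normal \cite[B.6]{Rydh}, so the
functor commutes with \'etale base change.

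We define $\QF(X)$ to be the category whose objects are the quasi-finite
spaces, with morphisms
\[
  \Hom_{\QF(X)}(Y,Z)=\Hom_X(Y\awn,Z\awn)=\Hom_X(Y\awn,Z).
\]
We need a theorem of Rydh \cite[Theorem~8.16]{Rydh}, which extends results of
Voevodsky \cite[\S3.2]{Voevodsky}: \emph{if $Z$ is an algebraic space of
finite presentation over $X$ and $T$ is an affine scheme over $X$, then the
qfh sheafification of $Z$ takes the value $\Hom_X(T\awn,Z)$ on $T$.} For $T$ in
the small site this value can be computed in the small site, since every cover
of $T$ is refined by a cover there.
\end{para}

\begin{prop}\label{prop:ff}
The assignment $Y\mapsto\sh Y$ is a fully faithful functor
$\QF(X)\to\Cons(X_\qfh)$. The presheaf of stalks of $\sh Y$ is $L_{\Gal Y}$; in
particular $\sh Y$ is Segal.
\end{prop}

\begin{proof}
The stalks are given by \eqref{eq:finitary} and Proposition~\ref{prop:lifts}.
Choose an \'etale surjection $V\to Y$ with $V$ affine. Then $V$ and
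$R=V\times_YV$ belong to the site. The map $\sh V\to\sh Y$ is surjective on
stalks, because test rings are strictly henselian. So $\sh Y=\sh V/\sh R$ is
constructible.

Rydh's theorem gives $\sh Z(T)=\Hom_X(T\awn,Z\awn)$ for affine $T$ in the
site. This makes $\sh Z$ functorial in $Z\awn$, and gives
$\Hom(\sh Y,\sh Z)=\Hom_X(Y\awn,Z\awn)$ for affine $Y$. The general case follows
by \'etale descent, since $Y\awn=V\awn/R\awn$ and $R$ has a finite affine
cover.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite morphisms and Boolean algebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A constructible \'etale sheaf of sets is the same as an \'etale algebraic
space of finite presentation. In this section we establish the dual statement
for finite morphisms. Cosheaves of finite sets are most easily handled through
their Boolean algebras of functions.

\begin{para}[The spectrum of a sheaf of Boolean algebras]\label{spectrum}
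Write $\two$ for the Boolean algebra with two elements, and for the
corresponding constant \'etale sheaf on any scheme. For a constructible sheaf
of Boolean algebras $B$ on $X_\et$ and an $X$-scheme $T$, put
\[
  \Sp(B)(T)=\Hom_{\mathrm{Bool}}(B|_T,\two).
\]
The functor $T\mapsto\Cons(T_\et)$ takes cofiltered limits with affine
transition maps to colimits \cite[IX, \S2.7]{SGA4}, so $\Sp(B)$ is finitary.

Suppose that $T$ is integral and normal, with algebraically closed function
field and generic point $\eta$. Each connected component of an \'etale
$T$-scheme has exactly one point over $\eta$, so $\two=\eta_*\two$ on $T$.
Therefore
\begin{equation}\label{eq:generic}
  \Sp(B)(T)=\Sp(B)(\eta)=\Hom_{\mathrm{Bool}}(B_\eta,\two).
\end{equation}
\end{para}

Recall that for a finite morphism $\pi\colon Z\to X$, the sheaf $\pi_*\two$
commutes with base change and has stalk $\two^{Z(y)}$ at a geometric point
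$y$. It is constructible if $\pi$ is of finite presentation. The first step of
the next proof is modeled on \cite[IX, 2.14]{SGA4}.

\begin{prop}\label{prop:stone}
For every constructible sheaf of Boolean algebras $B$ on $X_\et$ there is a
finite morphism of finite presentation $\pi\colon Z\to X$ with
$B\cong\pi_*\two$. Moreover $\sh Z\cong\sh{\Sp(B)}$.
\end{prop}

\begin{proof}
For the first assertion we may assume $X$ noetherian. Indeed, by noetherian
approximation $B$ is pulled back from a scheme of finite type over
$\mathbb Z$, and the assertion is stable under base change.

We first embed $B$ into a sheaf of the desired form. Let $y$ be a geometric
point of $X$, and let $T$ be the normalization of $X$ in $y$. This scheme is a
cofiltered limit of finite $X$-schemes, and \eqref{eq:generic} applies to it.
Since $\Sp(B)$ is finitary, each of the finitely many homomorphisms
$B_y\to\two$ is the value, at some lift of $y$, of a section of $\Sp(B)$ over a
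finite $X$-scheme. Taking the disjoint union gives a finite morphism
$p\colon W\to X$ and a homomorphism $B\to p_*\two$ which is injective at $y$.
The locus where a map of constructible sheaves is injective on stalks is
constructible, and $X$ is compact in the constructible topology. After a
further finite disjoint union, we may therefore assume that $B\to p_*\two$ is
injective everywhere. Equivalently, $W(y)\to\Sp(B)(y)$ is surjective for all
$y$.

On $W\times_XW$ we have two homomorphisms from $B$ to $\two$. If they differ at
a point, then they differ near that point, because $\two$ is constant. So the
locus where their stalks agree is closed. Let $R$ be this locus with its
reduced structure, and let $r\colon R\to X$ be the projection. The diagram
\begin{equation}\label{eq:equalizer}
  B\longrightarrow p_*\two\rightrightarrows r_*\two
\end{equation}
is an equalizer. To see this at $y$, note that $R(y)$ is the kernel pair of
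the surjection $W(y)\to\Sp(B)(y)$, and that the finite Boolean algebra $B_y$ is
the algebra of functions $\Sp(B)(y)\to\two$.

Now let $Z$ be the relative spectrum of the equalizer of
$p_*\OO_W\rightrightarrows r_*\OO_R$. It is finite over $X$, as $X$ is
noetherian. For $U$ \'etale over $X$, the set $(\pi_*\two)(U)$ consists of the
idempotents of $\OO(Z\times_XU)$. Equalizers of quasi-coherent algebras commute
with flat base change, and taking idempotents preserves equalizers. Thus
$\pi_*\two$ is the equalizer in \eqref{eq:equalizer}, which is $B$.

Finally, for general $X$, the isomorphism $B\cong\pi_*\two$ is adjoint to a map
of presheaves $Z\to\Sp(B)$ which is bijective on algebraically closed fields.
Both presheaves take the same value on a test ring $A$ as on $\Frac A$: the
first because $Z$ is finite, the second by \eqref{eq:generic}. So
$\sh Z\to\sh{\Sp(B)}$ is bijective on all stalks, by \eqref{eq:finitary}.
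\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exodromy for qfh sheaves via conceptual completeness}
\label{sec:exodromy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}[Models]\label{models}
For a small pretopos $P$, let $\Mod(P)$ be the category of pretopos morphisms
$P\to\Set$ and all natural transformations. This is the category of fiber
functors of the associated coherent topos. The functor $\Mod$ takes filtered
colimits to limits. The conceptual completeness theorem of Makkai and Reyes
\cite[Theorem~7.1.8]{MakkaiReyes} states that \emph{a morphism of small
pretopoi $P\to P'$ is an equivalence if $\Mod(P')\to\Mod(P)$ is an
equivalence.}

If $C$ is finite and layered, evaluation gives $C\simeq\Mod(\Fun(C,\Fin))$.
Indeed the models are the ind-objects of $C$. Over a finite category these are
retracts of objects, and a layered category has no nontrivial idempotents.
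\end{para}

\begin{para}[The profinite structure]\label{presentation}
We use the exodromy theorem \cite{BGH} in the following form. \emph{There is a
cofiltered diagram $(C_i)$ of finite layered categories and a compatible
family of pretopos morphisms
\[
  \varphi_i^*\colon\Fun(C_i,\Fin)\longrightarrow\Cons(X_\et)
\]
inducing an equivalence $\colim_i\Fun(C_i,\Fin)\simeq\Cons(X_\et)$.} (In
\cite{BGH} the terms of the diagram may be $\infty$-categories. Passing to
their homotopy categories does not change the functors to $\Fin$.)

We fix any such presentation. By \ref{models} we get an equivalence
$\Gal(X)\simeq\lim_iC_i$, whose components $\varphi_i\colon\Gal(X)\to C_i$
satisfy $(\varphi_i^*E)_x=E(\varphi_ix)$. Consequently
\begin{equation}\label{eq:twlimit}
  \Tw(\Gal X)\simeq\lim_i\Tw(C_i).
\end{equation}
Until \ref{transition} we fix one index and drop it from the notation.
\end{para}

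\begin{para}[Realizing left and right fibrations]\label{onesided}
For $E\colon C\to\Fin$ and $N\colon C\op\to\Fin$, define finitary presheaves on
$X$-schemes by
\[
  P_E(T)=\Gamma(T,(\varphi^*E)|_T),\qquad Z_N=\Sp(\varphi^*(\two^N)).
\]
Here $\two^N$ is the covariant functor $c\mapsto\two^{N(c)}$, a Boolean algebra
in $\Fun(C,\Fin)$. The presheaf $P_E$ is an \'etale algebraic space of finite
presentation. By Proposition~\ref{prop:stone}, $\sh{Z_N}$ is the sheaf
associated with a finite $X$-scheme of finite presentation. So both
$\sh{P_E}$ and $\sh{Z_N}$ are constructible.

Let $A$ be a test ring with $\lambda(A)\colon x\to y$. Since $A$ is strictly
henselian, and by \eqref{eq:generic}, we have
\begin{equation}\label{eq:values}
  P_E(A)=E(\varphi x),\qquad Z_N(A)=N(\varphi y).
\end{equation}
These identifications are natural in $A$. The germs of a section of
$\varphi^*E$ are obtained from its germ at $\mm$ by the specialization maps, and
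the stalks of a homomorphism to $\two$ are obtained from its stalk at $\eta$ by
precomposition with the specialization maps.

We abbreviate $P_a=P_{C(a,-)}$ and $Z_b=Z_{C(-,b)}$.
\end{para}

\begin{para}[Realizing intervals]\label{intervals}
Composition in $C$ gives a map of functors $C\to\Fin$,
\[
  C(a,-)\times\two^{C(a,b)}\longrightarrow\two^{C(-,b)},\qquad
  (u,\chi)\longmapsto\bigl(v\mapsto\chi(vu)\bigr),
\]
which is a Boolean homomorphism in $\chi$. Applying $\varphi^*$, we see that a
section $u\in P_a(T)$ determines a homomorphism from the constant sheaf
$\two^{C(a,b)}$ to $\varphi^*(\two^{C(-,b)})|_T$. Composing it with
$v\in Z_b(T)$ gives a homomorphism of constant sheaves
$\two^{C(a,b)}\to\two$. This is the same as a locally constant function
\[
  \langle v,u\rangle\colon T\longrightarrow C(a,b).
\]
At a geometric point $t$, its value is the composite $a\to\varphi t\to b$ of
the values of $u$ and $v$. For an arrow $f\colon a\to b$ of $C$, put
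\[
  J_f(T)=\{(u,v)\in P_a(T)\times Z_b(T)\mid
  \langle v,u\rangle\text{ is constant with value }f\}.
\]
This presheaf is finitary. Its sheafification is constructible, being a fiber
of a map from $\sh{P_a}\times\sh{Z_b}$ to a finite constant sheaf.

A morphism $f\to f'$ in $\Tw(C)$ gives maps $P_a\to P_{a'}$ and
$Z_b\to Z_{b'}$. Their product carries $J_f$ into $J_{f'}$, as one checks at
geometric points. So $J$ is a functor on $\Tw(C)$. On a test ring we may
evaluate $\langle v,u\rangle$ at the generic point, and \eqref{eq:values} gives
\begin{equation}\label{eq:J}
  J_f(A)=\{(u,v)\mid v\circ\varphi(\lambda(A))\circ u=f\}
        =\Hom_{\Tw(C)}(\varphi(\lambda(A)),f),
\end{equation}
naturally in $A$ and $f$. Let
\[
  \Phi\colon\Fun(\Tw(C)\op,\Set)\longrightarrow X_\qfh
\]
be the colimit-preserving extension of $f\mapsto\sh{J_f}$.
\end{para}

\begin{lemma}\label{lem:Phi}
We have $\Phi(M)(\alpha)\cong M(\varphi\alpha)$, naturally in $M$ and in
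$\alpha\in\Tw(\Gal X)$. The functor $\Phi$ restricts to a morphism of pretopoi
\[
  \Fun(\Tw(C)\op,\Fin)\longrightarrow\Cons(X_\qfh).
\]
Moreover $\Phi(E^s)\cong\sh{P_E}$ and $\Phi(N^t)\cong\sh{Z_N}$.
\end{lemma}

\begin{proof}
The first formula holds for representable $M$ by \eqref{eq:finitary} and
\eqref{eq:J}, and both sides preserve colimits in $M$. Since stalks are jointly
conservative, $\Phi$ also preserves finite limits.

If $M$ has finite values, choose surjections $M_0\to M$ and
$M_1\to M_0\times_MM_0$ from finite sums of representables. The sheaves
$\Phi(M_0)$ and $\Phi(M_1)$ are constructible. Now $\Phi(M)$ is the quotient of
$\Phi(M_0)$ by an equivalence relation which is the image of $\Phi(M_1)$, so it
is constructible too.

An element $e\in E^s(f)=E(a)$ gives a map $J_f\to P_a\to P_E$. These maps are
compatible with morphisms in $\Tw(C)$, and define $\Phi(E^s)\to\sh{P_E}$. On
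the stalk at $x\to y$ this map is the identity of $E(\varphi x)$, so it is an
isomorphism. In the same way, the maps $J_f\to Z_b\to Z_N$ given by the
elements of $N^t(f)=N(b)$ define an isomorphism $\Phi(N^t)\to\sh{Z_N}$.
\end{proof}

\begin{para}[Change of index]\label{transition}
Let $r\colon C_j\to C_i$ be a transition functor. The maps
$C_j(a,-)\to C_i(ra,r-)$ and $C_j(-,b)\to C_i(r-,rb)$ induce $P_a\to P_{ra}$
and $Z_b\to Z_{rb}$. Their product carries $J_f$ into $J_{rf}$, again by a
check at geometric points. We obtain a natural map
\[
  \Phi_j(M\circ\Tw(r)\op)\longrightarrow\Phi_i(M).
\]
On the stalk at $\alpha$ it is the canonical bijection
$M(r\varphi_j\alpha)\cong M(\varphi_i\alpha)$. Hence it is an isomorphism. The
compatibility of these isomorphisms with identities and composites can also be
checked on stalks, where it is the compatibility of the $\varphi_i$. So the
$\Phi_i$ assemble into a morphism of pretopoi out of the colimit.
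\end{para}

\begin{theorem}[Theorem~\ref{B}]\label{thm:qfh}
The functors $\Phi_i$ induce an equivalence
\[
  \colim_i\Fun(\Tw(C_i)\op,\Fin)\xrightarrow{\ \sim\ }\Cons(X_\qfh).
\]
\end{theorem}

\begin{proof}
The categories $\Tw(C_i)\op$ are finite and layered. By \ref{models}, the
category of models of the left-hand side is $\lim_i\Tw(C_i)\op$. Consider the
functors
\[
  \Tw(\Gal X)\op\longrightarrow\Mod(\Cons(X_\qfh))
  \longrightarrow\lim_i\Tw(C_i)\op,
\]
where the second is restriction along the $\Phi_i$. The first is an
equivalence by Proposition~\ref{prop:points}. By Lemma~\ref{lem:Phi} and
\ref{transition}, the composite is $\alpha\mapsto(\varphi_i\alpha)_i$, which is
an equivalence by \eqref{eq:twlimit}. So the second functor is an equivalence,
and conceptual completeness applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem via \'etale gluing}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

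It remains to find the image of $\QF(X)$ in $\Cons(X_\qfh)$. We first move
conditions on stalks to a finite stage.

\begin{lemma}\label{lem:finite-stage}
Let $F$ be a constructible qfh sheaf which is Segal (resp.~has bijective
source maps, resp.~has bijective target maps). Then $F\cong\Phi_j(M)$ for some
$j$ and some presheaf $M$ of finite sets on $\Tw(C_j)$ with the same property.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:qfh} we can write $F=\Phi_i(M)$. The property consists of
one condition for each functor $\sigma\colon[n]\to C_i$, where $n=2$ in the
first case and $n=1$ in the others. The condition depends only on the
isomorphism class of $\sigma$. By Lemma~\ref{lem:Phi}, it holds whenever
$\sigma$ lifts to $\Gal(X)$ up to isomorphism.

For $j$ over $i$, let $G_j$ be the finite groupoid of those functors
$[n]\to C_j$ whose image in $C_i$ is isomorphic to $\sigma$. If all the $G_j$
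are nonempty, then so is their limit. (It is the category of models of the
pretopos $\colim_j\Fun(G_j,\Fin)$, in which $0\not\cong1$, so Deligne's theorem
applies.) In that case $\sigma$ lifts to $\Gal(X)$.

Hence each $\sigma$ at which the condition fails has $G_j=\emptyset$ for some
$j$. There are finitely many $\sigma$, so one $j$ works for all of them. The
restriction of $M$ to $\Tw(C_j)$ has the required property.
\end{proof}

\begin{cor}\label{cor:onesided}
Let $U$ be an object of the site and let $G\to\sh U$ be a map of constructible
sheaves.
\begin{enumerate}
\item If it is left cartesian, then $G\cong\sh R$ over $\sh U$, for an
  algebraic space $R$ which is \'etale and of finite presentation over $U$.
\item If it is right cartesian, then $G\cong\sh V$ over $\sh U$, for a scheme
  $V$ which is finite and of finite presentation over $U$.
\end{enumerate}
\end{cor}

\begin{proof}
By \ref{stalks}, we may regard $G$ as a constructible sheaf in $U_\qfh$ with
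bijective source maps, respectively target maps. Apply
Lemma~\ref{lem:finite-stage} with $U$ in place of $X$. By \ref{examples}, the
resulting presheaf has the form $E^s$, respectively $N^t$. Conclude by
Lemma~\ref{lem:Phi} and \ref{onesided}.
\end{proof}

The gluing will take place among absolutely weakly normal spaces, which are
seldom of finite type. The next lemma restores finite presentation.

\begin{lemma}\label{lem:model}
Let $V$ be an affine object of the site, and let $V\awn\to W$ be an \'etale
surjection of algebraic spaces over $X$. Then there is a cartesian square over
$X$
\[
\begin{array}{ccc}
  V\awn&\longrightarrow&V'\\
  \downarrow&&\downarrow\\
  W&\longrightarrow&Y
\end{array}
\]
in which $V'\to Y$ is an \'etale surjection of quasi-finite spaces and the
horizontal maps are universal homeomorphisms.
\end{lemma}

\begin{proof}
We use the approximation results of \cite{RydhApprox}. The space $W$ is a
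cofiltered limit, with affine transition maps, of algebraic spaces of finite
presentation over $X$. Going far enough in this system, we find an affine
morphism $W\to Y_1$ with $Y_1$ of finite presentation, such that $V\awn\to W$
is the base change of an \'etale surjection $V_1\to Y_1$. Going further, we may
assume that $V_1$ is affine and that $V\awn\to V$ factors through an
$X$-morphism $V_1\to V$.

Let $\mathcal I$ be the ideal of the schematic image of $W\to Y_1$. By flat
base change, $\OO(V_1)/\mathcal I(V_1)$ is the image $B$ of $\OO(V_1)$ in
$\OO(V\awn)$. The extension $B\subseteq\OO(V\awn)$ is integral, so
$V\awn\to\Spec B$ is surjective. It follows that $\Spec B\to V$ is a universal
homeomorphism.

Choose finitely many generators $b$ of $\OO(V_1)$ as an $\OO(V)$-algebra. In
$B$, each $b$ satisfies a monic equation over $\OO(V)$, and
$b\otimes1-1\otimes b$ is nilpotent in $B\otimes_{\OO(V)}B$. The ideal
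$\mathcal I$ is the filtered union of its quasi-coherent subideals of finite
type. So these finitely many relations already hold modulo one such subideal.
Let $Y\subseteq Y_1$ be the closed subspace it defines, and put
$V'=V_1\times_{Y_1}Y$.

The space $Y$ is of finite presentation, $W\to Y_1$ factors through it, and
$V\awn=V'\times_YW$. The relations show that $V'\to V$ is finite and radicial.
It is surjective because $V\awn\to V$ factors through it. So $V'\to V$ is a
universal homeomorphism, and hence so is $V\awn\to V'$. As $V'\to Y$ is an
\'etale surjection, $W\to Y$ is a universal homeomorphism and $Y$ is
quasi-finite over $X$.
\end{proof}

\begin{theorem}[Theorem~\ref{C}]\label{thm:rep}
For a constructible qfh sheaf $F$ the following are equivalent.
\begin{enumerate}
\item $F\cong\sh Y$ for a quasi-finite space $Y$.
\item $F$ is Segal.
\item The map $F(A)\to F(A/\pp)\times_{F(\kappa(\pp))}F(A_\pp)$ is bijective
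  for every test ring $A$ and every prime $\pp$ of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\lambda(A)=\lambda(A_\pp)\circ\lambda(A/\pp)$. By
Proposition~\ref{prop:points}, the map in (3) is the map \eqref{eq:segal} for
this factorization. Every factorization of an arrow $\gamma$ arises in this
way up to isomorphism, because $\Gal(S_\gamma)\cong I(\gamma)$. So (2) and (3)
are equivalent. Proposition~\ref{prop:ff} shows that (1) implies (2). We prove
the converse in three steps.

\emph{An atlas.} By Lemma~\ref{lem:finite-stage} and
Proposition~\ref{prop:segal}, we have $F\cong\Phi(L_D)$ for a culf functor
$D\to C$ between finite categories, where $C$ is one of the $C_i$. Let $d$ be
an object of $D$ lying over $c$. In the diagram
\[
  D\longleftarrow D_{d/}\longrightarrow C_{c/}
\]
of finite categories culf over $C$, the left map is a left fibration. The
right map is a right fibration, by \ref{culf}. Put $G_d=\Phi(L_{D_{d/}})$.
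Lemma~\ref{lem:Phi} gives maps
\[
  F\longleftarrow G_d\longrightarrow\sh{P_c},
\]
of which the first is left cartesian and the second is right cartesian. Every
arrow of $D$ lifts to the coslice under its source, so the maps $G_d\to F$ are
jointly surjective.

Choose an \'etale surjection $U_c\to P_c$ with $U_c$ affine. As test rings are
strictly henselian, $\sh{U_c}\to\sh{P_c}$ is surjective and left cartesian. By
Corollary~\ref{cor:onesided}(2),
\[
  G_d\times_{\sh{P_c}}\sh{U_c}\cong\sh{V_d}
\]
for a scheme $V_d$ finite and of finite presentation over $U_c$. Then
$V=\coprod_dV_d$ is an affine object of the site, and $\sh V\to F$ is
surjective and left cartesian.

\emph{The equivalence relation.} The first projection
$\sh V\times_F\sh V\to\sh V$ is left cartesian. By
Corollary~\ref{cor:onesided}(1), it is isomorphic to $\sh R\to\sh V$ for an
\'etale morphism of finite presentation $R\to V$. The induced morphism
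$s\colon R\awn\to V\awn$ is \'etale by \ref{awn}. By Proposition~\ref{prop:ff},
the second projection, the diagonal and the symmetry of $\sh V\times_F\sh V$
come from unique morphisms
\[
  t\colon R\awn\to V\awn,\qquad e\colon V\awn\to R\awn,\qquad
  \iota\colon R\awn\to R\awn.
\]
They satisfy $se=te=\id$, $\iota^2=\id$ and $t=s\iota$. In particular $t$ is
\'etale too.

The fiber product $R\awn\times_{t,V\awn,s}R\awn$ is \'etale and of finite
presentation over $V\awn$. By topological invariance of the \'etale topos
\cite[VIII, 1.1]{SGA4}, it is $R_2\awn$ for an algebraic space $R_2$ which is
\'etale and of finite presentation over $V$. Its two projections and the
transitivity of $\sh R$ give a map $\sh{R_2}\to\sh R$. This comes from a
morphism $R_2\awn\to R\awn$, which has the source and target required of a
composition law.

Finally, $(s,t)\colon R\awn\to V\awn\times_XV\awn$ is a monomorphism. Its
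diagonal is an open immersion, because $s$ is \'etale. The diagonal is also
surjective: on points with values in an algebraically closed field $\Omega$,
the morphism $(s,t)$ is the injection
$\sh R(\Omega)\to\sh V(\Omega)\times\sh V(\Omega)$. Thus $R\awn$ is an \'etale
equivalence relation on $V\awn$, and $W=V\awn/R\awn$ is a quasi-compact
quasi-separated algebraic space over $X$.

\emph{The quotient.} Let $V'\to Y$ be as in Lemma~\ref{lem:model}, and put
$R'=V'\times_YV'$. The equivalence relation $R\awn\rightrightarrows V\awn$ is
the base change of $R'\rightrightarrows V'$ along the universal homeomorphism
$W\to Y$. It is therefore the absolute weak normalization of
$R'\rightrightarrows V'$. Hence $\sh R\rightrightarrows\sh V$ and
$\sh{R'}\rightrightarrows\sh{V'}$ are isomorphic diagrams, and
\[
  F\cong\sh V/\sh R\cong\sh{V'}/\sh{R'}\cong\sh Y.\qedhere
\]
\end{proof}

\begin{theorem}[Theorem~\ref{A}]\label{thm:main}
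There is an equivalence
\[
  \QF(X)\simeq\colim_i\Culf(C_i),
\]
where the transition functors are given by pullback. If $Y$ corresponds to
$D\to C_i$, then $\Gal(Y)\cong\Gal(X)\times_{C_i}D$ over $\Gal(X)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:segal}, $\Culf(C_i)$ is the full subcategory of Segal
presheaves in $\Fun(\Tw(C_i)\op,\Fin)$, and pullback of culf functors is
restriction of presheaves. By Theorem~\ref{thm:qfh} and
Lemma~\ref{lem:finite-stage}, the colimit is therefore equivalent to the full
subcategory of Segal sheaves in $\Cons(X_\qfh)$. By Proposition~\ref{prop:ff}
and Theorem~\ref{thm:rep}, so is $\QF(X)$.

If $\sh Y\cong\Phi_i(L_D)$, then comparing stalks gives
$L_{\Gal Y}(\alpha)\cong L_D(\varphi_i\alpha)$, naturally in $\alpha$. The last
assertion follows from Proposition~\ref{prop:segal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dictionary and bases of dimension one}
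%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A quasi-finite space $Y$ assigns to each arrow $\alpha\colon x\to y$ of
$\Gal(X)$ a span of finite sets
\[
  Y(x)\longleftarrow Y(A_\alpha)\longrightarrow Y(y)
\]
between two geometric fibers. We now read off properties of $Y$ from these
source and target maps.

\begin{prop}\label{prop:dictionary}
Let $Y$ be a quasi-finite space.
\begin{enumerate}
\item $Y$ is isomorphic in $\QF(X)$ to an \'etale space if and only if all
  source maps are bijective.
\item $Y$ is separated over $X$ if and only if all target maps are injective.
\item $Y$ is finite over $X$ if and only if all target maps are bijective.
\end{enumerate}
Under Theorem~\ref{thm:main}, the full subcategories in \textup{(1)} and
\textup{(3)} correspond to the left fibrations and the right fibrations. In
particular, finite $X$-schemes of finite presentation up to universal
homeomorphism form the category $\colim_i\Fun(C_i\op,\Fin)$.
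\end{prop}

\begin{proof}
By Proposition~\ref{prop:points}, the source and target maps are, up to
isomorphism, the maps $Y(A)\to Y(A/\mm)$ and $Y(A)\to Y(\Frac A)$ for
arbitrary test rings $A$. The three conditions are therefore necessary,
because $A$ is respectively strictly henselian, a domain, and normal.

Sufficiency in (1) is Corollary~\ref{cor:onesided}(1) with $U=X$, together with
Proposition~\ref{prop:ff}. For (2) we use the valuative criterion of
separatedness. Every valuation ring has a faithfully flat extension to a
valuation ring with algebraically closed fraction field. The latter is a test
ring, and equality of two morphisms to $Y$ can be checked after this
extension.

In (3), Corollary~\ref{cor:onesided}(2) gives $Y\awn\cong Z\awn$ with $Z$
finite over $X$. So $Y$ receives a surjection from a scheme integral over $X$,
and is universally closed over $X$. It is separated by (2). Being proper and
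quasi-finite, it is finite.

The final assertions follow from Lemma~\ref{lem:finite-stage} and
\ref{examples}.
\end{proof}

\begin{cor}\label{cor:invariance}
Any equivalence of topoi $X_\et\simeq X'_\et$ gives equivalences
$X_\qfh\simeq X'_\qfh$ and $\QF(X)\simeq\QF(X')$. The latter preserves the
three classes of Proposition~\ref{prop:dictionary}.
\end{cor}

\begin{proof}
The constructible \'etale sheaves are the coherent objects of the \'etale
topos. So a presentation $(C_i)$ as in \ref{presentation} for $X$ is also one
for $X'$. Apply Theorems~\ref{thm:qfh} and~\ref{thm:main} and
Proposition~\ref{prop:dictionary}, and recall that a coherent topos is
determined by its pretopos of coherent objects.
\end{proof}

\begin{cor}\label{cor:dim}
The functor $\QF(X)\to\Cons(X_\qfh)$ is an equivalence if and only if
$\dim X\leq1$.
\end{cor}

\begin{proof}
If $\dim X\leq1$, then of any two composable arrows of $\Gal(X)$ at least one
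is invertible. In that case \eqref{eq:segal} is bijective for every presheaf,
and Theorem~\ref{thm:rep} applies.

Otherwise there are arrows $\alpha\colon x\to y$ and $\beta\colon y\to z$ with
$x,y,z$ lying over distinct points of $X$. Choose a quasi-compact open $U$
containing $y$ but not $x$. Choose a finitely presented closed subscheme $Z$
containing $y$ but not $z$. Let $F$ be the image of $\sh U\sqcup\sh Z$ in the
terminal sheaf. It is constructible, and its stalk at an arrow is nonempty
exactly when the source of the arrow lies in $U$ or its target lies in $Z$. So
$F(\alpha)$, $F(y)$ and $F(\beta)$ are singletons, whereas $F(\beta\alpha)$ is
empty. Thus $F$ is not Segal.
\end{proof}

\begin{para}[Example: a discrete valuation ring]\label{trait}
Let $X$ be the spectrum of a strictly henselian discrete valuation ring, and
let $G$ be the absolute Galois group of its fraction field. For the $C_i$ we
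may take the finite continuous quotients of $G$, each regarded as a one-object
category with an initial object adjoined. By Corollary~\ref{cor:dim} and
Theorem~\ref{thm:qfh}, $\QF(X)$ is the category of diagrams
\[
  S\longleftarrow M\longrightarrow N
\]
of finite continuous $G$-sets, with trivial action on $S$. Here $S$ and $N$
are the special and generic geometric fibers, and $M$ is the set of branches
through the special fiber. \'Etale spaces have $M\cong S$, finite schemes have
$M\cong N$, and separated spaces have $M\subseteq N$.

If $Y$ is a scheme, then $M\to S\times N$ is injective, since all branches
through one point lie in an affine open subset. So the diagram with $S$ and
$N$ singletons and $|M|=2$ is realized by an algebraic space, but by no
scheme.
\end{para}

\end{document}
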